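\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sR}{\mathsf R}

\begin{document}

\title{Existence and obstructions for the KK correspondence in generalized K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
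\maketitle

\begin{abstract}
\noindent
We determine which generalized K\"ahler manifolds with a non-vanishing Hamiltonian Killing vector field admit a KK (K\"ahler-K\"ahler) correspondence. Cort\'es and David found a system of conditions for the integrability of the twist of a conformally changed elementary deformation. We solve it for the curvature, show that in dimension at least six a conformal factor without critical points forces the generalized K\"ahler quotients to be K\"ahler, and describe all local solutions of this kind. We then allow both generalized complex structures to be deformed along the vector field. With this freedom the correspondence exists for every generalized K\"ahler manifold, near every point of an open dense set. Near an arbitrary point it exists if and only if the two generalized complex structures of the quotient are locally exact. For a free circle action with proper Hamiltonian, it exists globally if and only if the quotient is of symplectic type, with exact $B$-field, and both of its holomorphic Poisson structures have Liouville vector fields.
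\end{abstract}

\tableofcontents

\section{Introduction}

The KK correspondence \cite{ACM,ACDM} produces, from a K\"ahler manifold with a Killing vector field $X$ and Hamiltonian $\mu>0$, a second K\"ahler manifold of equal dimension. Like its hyper-K\"ahler relative, for which this point of view is due to Macia and Swann \cite{MS}, it splits into three steps. The metric is rescaled by $f^{-2}$ on the complex line spanned by $X$ (an elementary deformation), it is multiplied by a conformal factor $h^{-2}=1/\mu$, and it is carried to a new manifold by Swann's twist \cite{Sw}. The effect on K\"ahler quotients is simple: the quotient at level $t$, rescaled by $1/t$, becomes the new quotient at level $1/t$. The same projective transformation occurs in the CR twist of Apostolov and Calderbank \cite{AC}.

Cort\'es and David \cite{CD} carried the three steps over to generalized K\"ahler manifolds. Their main result \cite[Theorem 23]{CD} characterizes the integrability of the outcome by a system of conditions on $f$, $h$ and the twist data $(F,a)$. It leaves open which manifolds admit a solution. Solutions with non-constant $h$, which the KK correspondence requires, are given in \cite{CD} for K\"ahler manifolds and for certain toric four-manifolds, and \cite[Lemma 41]{CD} yields an obstruction under an additional assumption on $F$. We know of no later progress on this problem.

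Our goal is to settle the existence question. We first solve the system of \cite{CD} for $F$ and find that, in dimension at least six, $h$ can vary only at levels where the generalized K\"ahler quotient is K\"ahler (Theorem \ref{elementary}). Elementary deformations are therefore too rigid for a general correspondence. The reason is that they fix the first generalized complex structure. Once this requirement is dropped, the correspondence exists near the generic point of \emph{every} generalized K\"ahler manifold with a Hamiltonian Killing vector field. We give necessary and sufficient conditions for its existence near an arbitrary point (Theorem \ref{local}) and, when $\mu$ is proper, globally (Theorem \ref{global}). These conditions involve a single quotient, and none of $f$, $F$, $a$. They can fail, so an unconditional correspondence does not exist.

The paper is organized as follows. Section \ref{prelim} collects conventions and known results. In Section \ref{algebraic} we describe invariant generalized almost Hermitian structures by data on the orbit space, and we define deformations along $X$.

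In Section \ref{integrability} we express integrability in terms of these data (Theorem \ref{ansatz}). This extends the K\"ahler ansatz of LeBrun \cite{LeB} and Pedersen and Poon \cite{PP}. A related ansatz for nondegenerate generalized K\"ahler four-manifolds is due to Streets and Ustinovskiy \cite{SU}, and the behaviour of the first generalized complex structure under the complexified action was studied by Wang \cite{W}. We then prove a converse to the reduction of Lin and Tolman \cite{LT}: under cohomological conditions, a family of generalized K\"ahler structures is the family of quotients of one manifold (Theorem \ref{realization}). For K\"ahler metrics this idea appears in work of La Nave and Tian \cite{LaT}.

Section \ref{KK} contains the three main theorems and their proofs. In Section \ref{examples} we describe all local solutions of the system of \cite{CD} in which $h$ is a function of $\mu$ without critical points. They include non-K\"ahler ones in every dimension $\geq4$. We also give examples, built from $\mathbb CP^2$, with and without a KK correspondence.

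\section{Preliminaries}\label{prelim}

All objects are smooth. We write $\pi$ and $P$ for the projections of $\T M=TM\oplus T^*M$ onto $TM$ and $T^*M$. A $2$-form $B$ is also viewed as the endomorphism $v\mapsto i_{\pi v}B$ of $\T M$. A dot denotes the derivative in a parameter $t$. As in \cite{CD}, there is no background $3$-form, and the vector field $X$ has no zeros. ``Invariant'' always refers to $X$.

\subsection{Twist construction}

Twist data consist of a closed $2$-form $F$ and a non-vanishing function $a$ with $da=-i_XF$. Consider a principal bundle over $M$ with one-dimensional group, principal vector field $Z$ and a connection of curvature $F$, and let $\tilde X$ be the horizontal lift of $X$. The twist $W$ is the quotient of this bundle by $\tilde X+aZ$. Through the horizontal distribution, each invariant tensor field $\beta$ on $M$ determines a tensor field $\beta_W$ on $W$. For forms,
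$$d(\beta_W)=(d\beta-a^{-1}F\wedge i_X\beta)_W$$
(see \cite{Sw}). Locally $W$ always exists. Since integrability is a local property, we speak of generalized K\"ahler twists without assuming that $W$ exists globally; see Remark \ref{comments} for that point.

The field $-Z$ projects to $X':=(X/a)_W$. Hence $X'$ preserves all $\beta_W$, and $X$, $X'$ have the same local orbit spaces. A \emph{connection} for $X$ is an invariant $1$-form $\alpha$ with $\alpha(X)=1$. Its curvature $\Omega=d\alpha$ is a form on the orbit space. Then $\alpha':=(a\alpha)_W$ is a connection for $X'$, with curvature
\begin{equation}\label{curv}
\Omega'=d(a\alpha)-F.
\end{equation}
Horizontal lifts and pull-backs from the orbit space correspond under the twist. Conversely, any closed $2$-form $\Omega'$ on the orbit space and any invariant non-vanishing $a$ define twist data by (\ref{curv}).

\subsection{Generalized complex geometry}\label{gcg}

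Our general references are \cite{G1,G2}. We use the pairing and Dorfman bracket
\begin{gather*}
\la Y+\eta,Y'+\eta'\ra=\eta(Y')+\eta'(Y),\\
[Y+\eta,Y'+\eta']=[Y,Y']+\Lie_Y\eta'-i_{Y'}d\eta .
\end{gather*}
They satisfy
\begin{equation}\label{axioms}
[u,v]+[v,u]=d\la u,v\ra,\qquad \pi u\la v,v'\ra=\la[u,v],v'\ra+\la v,[u,v']\ra .
\end{equation}
The operators $\ad_u=[u,\cdot\,]$ and $P$, and all closed $2$-forms, are derivations of the bracket.

\medskip
{\bf Dirac structures.} A complex Dirac structure $L$ on a manifold $N$ is a Lie algebroid, with differential $d_L$. It carries the $2$-form $\epsilon_L(v,v'):=\la Pv,v'\ra$. We write $B|_L$ for the pull-back of a form $B$ by $\pi$, and $u^\flat:=\la u,\cdot\,\ra|_L$. If $L$ depends on $t$, we put $\dot L(v,v'):=\la\dot v,v'\ra$. Consider an operator
\begin{equation}\label{op}
D=c_0\partial_t+cP+B+\ad_u ,
\end{equation}
where $c_0,c$ depend only on $t$, and $B$, $u$ may be complex and depend on $t$. It preserves the sections of $L$ if and only if its \emph{defect} $D^L(v,v'):=\la Dv,v'\ra$ vanishes on $L$. By (\ref{axioms}), $\la[u,v],v'\ra=-d_Lu^\flat(v,v')$, so
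\begin{equation}\label{defect}
D^L=c_0\dot L+c\,\epsilon_L+B|_L-d_Lu^\flat .
\end{equation}
If $L$ is the graph of a closed form $\epsilon$, then $d_L=d$ and $\epsilon_L=\epsilon$. If moreover $u$ is a vector field, then $D^L=c_0\dot\epsilon+c\epsilon+B+\Lie_u\epsilon$.

Now let $L$ be the $(1,0)$-bundle of a generalized complex structure $\J$. Every section of $L^*$ equals $u^\flat$ for a unique \emph{real} $u$, and a real operator preserves $L$ if and only if it commutes with $\J$. For any function $r$, the operator $\ad_{\J dr}$ commutes with $\J$, because $(\J dr)^\flat=-i\,d_Lr$.

\begin{defn}
The structure $\J$ is \emph{exact} if $\epsilon_L$ is $d_L$-exact. Equivalently, $P+\ad_u$ commutes with $\J$ for some real section $u$.
\end{defn}

The structure $\J_J=J\oplus(-J^*)$ of a complex structure $J$ is exact, with $\epsilon_L=0$. The structure of a symplectic form $\omega$, for which $L$ is the graph of $-i\omega$, is exact if and only if $\omega$ is.

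\medskip
{\bf Generalized K\"ahler structures.} A generalized almost Hermitian structure is a commuting pair $(\J_1,\J_2)$ of generalized almost complex structures such that $\la\mathcal G\cdot,\cdot\ra$ is positive definite, where $\mathcal G=-\J_1\J_2$. Let $L_j$ be the $(1,0)$-bundles and $\epsilon_j:=\epsilon_{L_j}$. Then
$$L_1=\ell_+\oplus\ell_-,\quad L_2=\ell_+\oplus\bar\ell_-,\quad \ell_\pm=\{Y+(b\pm g)Y:\ Y\in T^{1,0}_\pm\},$$
for a metric $g$, a $2$-form $b$ and orthogonal almost complex structures $J_\pm$. We put $\omega_\pm=g(J_\pm\cdot,\cdot)$. The structure is generalized K\"ahler if both $\J_j$ are integrable. In that case $J_\pm$ are integrable and $db=\pm d\omega_\pm(J_\pm\cdot,J_\pm\cdot,J_\pm\cdot)$. If also $\J_1=\J_J$, then $J_\pm=J$, the metric is K\"ahler, $b$ is closed of type $(1,1)$, and $L_2$ is the graph of $b-i\omega_+$.

We say that the structure is of \emph{symplectic type, with $B$-field $B$}, if $L_2$ is the graph of a closed form $\epsilon_2=B-i\omega$. In this case $L_+:=e^{-\epsilon_2}L_1$ and $L_-:=e^{-\bar\epsilon_2}L_1$ are given by
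\begin{equation}\label{Lpm}
L_\pm=T^{1,0}_\pm\oplus\{\eta+\bar\sigma_\pm\eta:\ \eta\in\Lambda^{0,1}_\pm\},
\end{equation}
where $\sigma_\pm$ are, up to constant factors, Hitchin's $J_\pm$-holomorphic Poisson structures (see \cite{H} and \cite[Section 4]{G4}). A \emph{Liouville vector field} for a holomorphic Poisson structure $\sigma$ is a holomorphic vector field $E$ with $\Lie_E\sigma=\sigma$.

\medskip
{\bf Hodge theory.} We use the following results of Gualtieri \cite{G3}; see also \cite[Sections 1 and 2]{Cav}. On a compact generalized K\"ahler manifold of dimension $2n$, complex forms split orthogonally into bundles $\mathcal U^{p,q}=\overline{\mathcal U^{-p,-q}}$, where $|p|+|q|\le n$. The forms with $q\geq k$ are those annihilated by all Clifford products of $n-k+1$ elements of $L_2$, and likewise for $p$ and $L_1$. The Hermitian product is $\int(\Phi,\star\bar\Psi)$, where $(\cdot,\cdot)$ is the Mukai pairing and $\star=-i^{p+q}$ on $\mathcal U^{p,q}$. We have $d=\delta_++\delta_-+\bar\delta_++\bar\delta_-$, with $\delta_\pm$ of bidegree $(1,\pm1)$ and $\delta_\pm^*=\mp\bar\delta_\pm$. The Laplacians of these four operators all equal one quarter of the Laplacian of $d$. In particular, harmonic projection preserves the bidegree, and the cohomology is bigraded.

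In the symplectic type case, Clifford multiplication of $\Lambda^\bullet L_2^*\cong\Lambda^\bullet\bar L_2$ on the closed form $e^{-\epsilon_2}$ identifies $\Lambda^\bullet L_2^*$ with the bundle of complex forms, and $d_{L_2}$ with $\bar\delta_++\delta_-$ \cite{G1}.

\section{Deformations along a Hamiltonian vector field}\label{algebraic}

\subsection{Reduced structures}

Let $(\J_1,\J_2)$ be an invariant generalized almost Hermitian structure on $M$ with $\J_2X=d\mu$. When it is generalized K\"ahler, this is the meaning of ``$X$ is Hamiltonian Killing''. Define
$$w:=\la\mathcal GX,X\ra^{-1},\qquad U:=w\J_1X,\qquad A:=w\,\mathcal GX .$$
The only non-zero pairings among $X,d\mu,U,A$ are $\la X,A\ra=\la d\mu,U\ra=1$, and
\begin{equation}\label{frame}
\J_1X=U/w,\quad \J_1A=w\,d\mu,\quad \J_2X=d\mu,\quad \J_2A=U .
\end{equation}
Let $K:=\mathrm{span}\{X,d\mu\}$ and $\mathcal S:=K\oplus\J_1K$. Both $\J_j$ preserve $\mathcal S^\perp\cong K^\perp/K$, which is the pull-back of the generalized tangent bundle of the (local) quotient $N_t=\mu^{-1}(t)/X$. This gives the \emph{reduced structure} $(\J_1^t,\J_2^t)$ on $N_t$, as in \cite{LT}. Its definition only needs $\J_2X$ to be proportional to $d\mu$.

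Write the orbit space, locally or globally, as $N\times I$, with $\mu=t$ the coordinate on the interval $I$. In formulas on $N$, the differential $d$ is taken at fixed $t$. Choose a connection $\alpha$. Let $T$ be the horizontal lift of $\partial_t$. For a $t$-dependent section $v$ of $\T N$, let $\hat v$ be the horizontal lift of $\pi v$ plus the pull-back of $Pv$. The pairings above show that
\begin{equation}\label{UA}
\begin{aligned}
U&=T+\hat y+\gamma X-\tfrac12\la y,y\ra\,dt,\\
A&=\alpha+\hat z-\tfrac12\la z,z\ra X-(\gamma+\la y,z\ra)\,dt
\end{aligned}
\end{equation}
for unique $t$-dependent sections $y,z$ of $\T N$ and a unique function $\gamma$ on $N\times I$.

\begin{lem}\label{data}
This is a bijection between invariant generalized almost Hermitian structures with $\J_2X=dt$ and tuples $(\J_1^t,\J_2^t;y,z,\gamma,w)$, where $(\J^t_1,\J^t_2)$ is a family of generalized almost Hermitian structures on $N$ and $w>0$.
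\end{lem}

\begin{proof}
Given a tuple, define $U$ and $A$ by (\ref{UA}). They have the required pairings. Define $\J_j$ by (\ref{frame}) and $\J_j^2=-1$ on $\mathcal S=\mathrm{span}\{X,dt,U,A\}$, and by $\J_j^t$ on $\mathcal S^\perp\cong K^\perp/K$. These operators are orthogonal and commute. Positivity follows from $\mathcal GX=A/w$ and $\mathcal G\,dt=U/w$.
\end{proof}

\subsection{Deformation, conformal change and twist}

\begin{defn}\label{def-along}
A \emph{deformation along $X$} of $(\J_1,\J_2)$ is an invariant generalized almost Hermitian structure $(\J_1',\J_2')$ which has the same reduced structures and satisfies $\J_2'X=f^{-2}d\mu$ for some non-vanishing function $f$. It is \emph{elementary} if $\J_1'=\J_1$.
\end{defn}

In the elementary case $\mathcal S$ is unchanged, $\J_2'=\J_2$ on $\mathcal S^\perp$, and $\J_2'$ is determined on $\mathcal S$ by $f$. So this is exactly the elementary deformation of \cite{CD}.

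Let $h$ be an invariant non-vanishing function and let $(F,a)$ be twist data. Throughout the paper,
$$\varphi:=h^{-2},\qquad \rho:=af^2h^2,\qquad \psi(Y+\eta):=Y+\varphi\eta .$$
The conformal change by $h$ \cite{V,CD} is conjugation by $\psi$. It replaces $(g,b,J_\pm)$ by $(\varphi g,\varphi b,J_\pm)$. We are interested in the \emph{twisted structure}
$$\J_j^W:=(\psi\J_j'\psi^{-1})_W .$$

\begin{lem}\label{twisted}
i) We have $\J_2^WX'=d\mu/\rho$, and the reduced structures of $W$ are $\psi\J_j^t\psi^{-1}$.

ii) Let $\nu$ be a function of $\mu$ without critical points, and let $\Omega'$ be a closed $2$-form on the orbit space. Any tuple $(\psi\J_1^t\psi^{-1},\psi\J_2^t\psi^{-1};y',z',\gamma',w')$, with $\nu$ as parameter, is the tuple of a twisted structure with $\J_2^WX'=d\nu$ and $d\alpha'=\Omega'$.
\end{lem}

\begin{proof}
Claim i) holds because $X'=(X/a)_W$, and $\psi$ preserves $K$ and rescales the pairing. For ii), let $a=\pm1$ be the sign of $d\nu/d\mu$ and define $F$ by (\ref{curv}). Lemma \ref{data} gives an $X'$-invariant structure on $W$. Transfer it to $M$ and conjugate by $\psi^{-1}$. The result has reduced structures $\J_j^t$ and satisfies $\J_2'X=ah^2d\nu$, a positive multiple of $d\mu$.
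\end{proof}

\section{Integrability in terms of the quotients}\label{integrability}

\subsection{The reduced equations}

Let $\Omega_N$ be the restriction of $\Omega$ to $N\times\{t\}$. For a tuple as in Lemma \ref{data}, put
$$V:=\partial_t+\pi y,\qquad \D:=\partial_t+\ad_y,\qquad \F:=\ad_z-\Omega_N .$$

\begin{thm}\label{ansatz}
The structure $(\J_1,\J_2)$ is generalized K\"ahler if and only if every $(\J_1^t,\J_2^t)$ is generalized K\"ahler and
\begin{enumerate}
\item[(A)] $\D$ and $\F$ commute with $\J_1^t$;
\item[(B)] $\D+i\F$ preserves $L_2^t$;
\item[(C)] $\D z+(i_V\Omega)|_N+d\gamma=\J_1^t\,dw$.
\end{enumerate}
\end{thm}

\begin{proof}
All sections in this proof are invariant, and $\equiv$ is equality modulo $K$. If $\la u,X\ra$ and $\la u,dt\ra$ are constant, then $[u,X]=[u,dt]=0$ by (\ref{axioms}). Hence $[u,k]\equiv0$ and $[k,u]\equiv d\la k,u\ra$ for $k\in\Gamma(K)$. This applies when $u$ is $U$, $A$, $\alpha$ or a section of $K^\perp$. The definition of the bracket gives
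\begin{gather*}
[\hat u,\hat v]\equiv\widehat{[u,v]},\qquad [T,\hat v]\equiv\hat{\dot v},\qquad [\alpha,\hat v]\equiv-\widehat{\Omega_Nv},\\
[U,\alpha]=i_{\pi U}\Omega+d\gamma .
\end{gather*}
Identify $\mathcal S^\perp\cong K^\perp/K$ with $\T N$. Then the bracket of two sections of $\mathcal S^\perp$ reduces to the bracket on $N$, and for $v\in\Gamma(\mathcal S^\perp)$,
$$[U,v]\equiv\D v,\qquad [A,v]\equiv\F v,\qquad [U,A]\equiv R,$$
where $R$ is the left hand side of (C).

The bundle $L_j$ is involutive if and only if the $3$-form $\la[\cdot,\cdot],\cdot\ra$ vanishes on it. By (\ref{frame}),
\begin{align*}
L_1&=L_1^t\oplus\mathrm{span}\{U+iwX,\ A-iw\,dt\},\\
L_2&=L_2^t\oplus\mathrm{span}\{X-i\,dt,\ U+iA\}.
\end{align*}
Three arguments in $L_j^t$ give the integrability of $\J_j^t$. On $L_2$, the argument $X-i\,dt$ gives no condition, since $[X-i\,dt,\cdot\,]$ kills invariant sections. The argument $U+iA$, together with two arguments in $L_2^t$, gives (B).

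On $L_1$, exactly two arguments in $L_1^t$ give (A). Finally,
$$[U+iwX,A-iw\,dt]\equiv R+i\,dw .$$
The remaining condition is therefore $R+i\,dw\in L_1^t$. As $R$ and $dw$ are real, this is (C).
\end{proof}

\begin{prop}\label{functions}
If $M$ and the twisted structure are generalized K\"ahler, then $\rho$ is locally a function of $\mu$. If $\dim M\geq6$, so is $h$.
\end{prop}

\begin{proof}
Put $r=1/\rho$. Since $X'-ir\,d\mu$ is a section of $L_2^W$, the operator $\Lie_{X'}+i\,dr\wedge d\mu$ preserves $L_2^W$. Hence the real form $dr\wedge d\mu$ commutes with $\J_2^W$. Applying this to $\alpha'$, we get $i_Y(dr\wedge d\mu)=0$ for $Y=\pi\J_2^W\alpha'$. But $d\mu(Y)=-\la\J_2^Wd\mu,\alpha'\ra=\rho\neq0$, so $dr\wedge d\mu=0$.

Thus $X'$ is locally Hamiltonian. By Theorem \ref{ansatz}, both $(g,b,J_\pm)$ and $(\varphi g,\varphi b,J_\pm)$ are generalized K\"ahler on $N_t$. We now argue as Vaisman \cite[Proposition 3.4]{V}. The two formulas for $db$ and $d(\varphi b)$ give $d\varphi\wedge b=J_+^*d\varphi\wedge\omega_+$. Hence $d\varphi\wedge J_+^*d\varphi\wedge\omega_+=0$. If $\dim N\geq4$, this forces $d\varphi=0$ on $N_t$.
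\end{proof}

\subsection{A converse to reduction}

In this subsection $(\J_1^t,\J_2^t)$, $t\in I$, is any family of generalized K\"ahler structures on a manifold $N$, and $t_0\in I$. We work in one of two settings. In the \emph{local setting}, all objects are germs at a point of $N\times\{t_0\}$. In the \emph{compact setting}, $N$ is compact and connected, and the structures are of symplectic type. A $t$-dependent form is \emph{smoothly exact} if it has a primitive which is also smooth in $t$. We often omit the superscript $t$.

\begin{lem}\label{transport}
Suppose that $\D=\partial_t+\ad_y$, with $y$ real, commutes with $\J_j^t$. Let $c\in\mathbb R$, and let $C$ be a real closed $2$-form on $N$ such that $c\,\epsilon_j+C|_{L_j}$ is exact at $t_0$. Then there is a real $t$-dependent section $u$ such that $\D u=(cP+C)y$ and $cP+C+\ad_u$ commutes with $\J_j^t$ for all $t$. In particular, $c\,\epsilon_j+C|_{L_j}$ is smoothly exact.
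\end{lem}

\begin{proof}
By (\ref{defect}), we can choose $u(t_0)$ so that $cP+C+\ad_{u(t_0)}$ commutes with $\J_j^{t_0}$. The equation $\D u=(cP+C)y$ is a linear ordinary differential equation along the integral curves of $\partial_t+\pi y$. So it has a unique solution with this initial value. Put $D=cP+C+\ad_u$. Since $P$ and $C$ are derivations,
$$[\D,D]=\ad_{\D u-(cP+C)y}=0 .$$
A solution of $\D v=0$ which lies in $L_j$ at $t_0$ lies in $L_j$ for all $t$, and such solutions locally span $L_j$. The operator $D$ maps them to solutions of the same kind. Hence it preserves $L_j$.
\end{proof}

\begin{lem}\label{correction}
Let $D$ be an operator of the form (\ref{op}) which commutes with $\J_1^t$. Suppose that $D^{L_2}$ is smoothly exact (local setting), or exact for each $t$ (compact setting). Then $D+\ad_{\J_1dr}$ preserves $L_2$, for some complex function $r$ on $N\times I$.
\end{lem}

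\begin{proof}
Both summands of $L_2=\ell_+\oplus\bar\ell_-$ are involutive. So $\Lambda^\bullet L_2^*$ is a double complex, with $d_{L_2}=\delta'+\delta''$. On $L_2$ we have $(\J_1dr)^\flat=-i(\delta'r-\delta''r)$, and therefore
$$d_{L_2}(\J_1dr)^\flat=2i\,\delta'\delta''r .$$
Put $\beta=D^{L_2}$. By (\ref{defect}), it suffices to show that $\beta$ is in the image of $\delta'\delta''$. Since $D$ preserves the isotropic bundles $L_1\supset\ell_+$ and $\bar L_1\supset\bar\ell_-$, the form $\beta$ has type $(1,1)$.

In the local setting write $\beta=d_{L_2}(\eta'+\eta'')$, with $\eta'$ of type $(1,0)$ and $\eta''$ of type $(0,1)$. Then $\delta'\eta'=\delta''\eta''=0$. The Lie algebroids $\ell_+$ and $\bar\ell_-$ are isomorphic to $T_+^{1,0}$ and $T_-^{0,1}$, and $J_\pm$ have holomorphic coordinates which are smooth in $t$ \cite{Nir}. The Dolbeault lemma with parameters gives $\eta'=\delta'r'$ and $\eta''=\delta''r''$. Hence $\beta=\delta'\delta''(r''-r')$.

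In the compact setting, $\delta'$ and $\delta''$ are identified with $\bar\delta_+$ and $\delta_-$. They have the same Laplacian. By $d^2=0$ and the formulas for the adjoints, each anticommutes with the adjoint of the other. Let $G$ be the Green operator. The form $\beta$ is orthogonal to the harmonic forms and is killed by $\delta'$ and $\delta''$. So $\beta=\delta'\delta'^*G\beta=\delta''\delta''^*G\beta$, and
$$\beta=-\delta'\delta''\,\delta'^*\delta''^*G^2\beta .$$
The dimension of the space of harmonic forms is the total Betti number of $N$. Therefore $G$ is smooth in $t$.
\end{proof}

\begin{thm}\label{realization}
Let $C$ be a real closed $2$-form on $N$. Suppose that
\begin{enumerate}
\item[i)] $\dot L_1$ is smoothly exact, and $C|_{L_1}$ is exact at $t_0$;
\item[ii)] $\dot L_2-iC|_{L_2}$ is smoothly exact (local setting), or exact for each $t$ (compact setting).
\end{enumerate}
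Then (A), (B), (C) have a solution $(y,z,\gamma,w)$ with $\Omega=C$ and $w>0$.
\end{thm}

\begin{proof}
Choose a real $y_0$ with $\dot L_1=d_{L_1}y_0^\flat$. Then $\D_0=\partial_t+\ad_{y_0}$ commutes with $\J_1$. Lemma \ref{transport}, applied to $c=0$ and $-C$, gives a real $z_0$ such that $\F_0=\ad_{z_0}-C$ commutes with $\J_1$ and
$$\D_0z_0+Cy_0=0 .$$
By ii), Lemma \ref{correction} applies to $\D_0+i\F_0$. Write the resulting function as $r=r_1+ir_2$, and put
$$y=y_0+\J_1dr_1,\qquad z=z_0+\J_1dr_2 .$$
Then (A) and (B) hold. Using that $\D$ and $\F_0$ commute with $\J_1$, we compute
\begin{align*}
\D z+Cy&=\D(\J_1dr_2)+[\J_1dr_1,z_0]+C\J_1dr_1\\
&=\D(\J_1dr_2)-\F_0(\J_1dr_1)+d\la\J_1dr_1,z_0\ra\\
&=\J_1d\big(V(r_2)-\pi z_0(r_1)\big)+d\la\J_1dr_1,z_0\ra .
\end{align*}
So (C) holds with $\gamma=-\la\J_1dr_1,z_0\ra$ and $w=V(r_2)-\pi z_0(r_1)+k(t)$, for any function $k$. In both settings $k$ can be chosen so that $w>0$.
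\end{proof}

\section{The KK correspondence}\label{KK}

\subsection{Statement of the results}

Let $(M,\J_1,\J_2)$ be generalized K\"ahler, of dimension at least four, and let $X$ be Hamiltonian Killing, with Hamiltonian $\mu$. By Proposition \ref{functions}, in dimension at least six every generalized K\"ahler twisted structure is locally of the following kind.

\begin{defn}
Let $h$ and $\nu$ be functions of $\mu$, with $h$ and $d\nu$ non-vanishing. An \emph{$(h,\nu)$-dual} of $M$ is a generalized K\"ahler twisted structure, with conformal function $h$, for which $\J_2^WX'=d\nu$. If $\mu>0$, $h^2=\mu$ and $\nu=1/\mu$, we call it a \emph{KK dual}.
\end{defn}

The K\"ahler KK correspondence produces a KK dual: in \cite[Proposition 40]{CD} one has $h^2=\mu$ and $\rho=-\mu^2$. By Lemma \ref{twisted}, any Hamiltonian generalized K\"ahler structure over the same orbit space, whose quotient at level $1/t$ is $N_t$ rescaled by $1/t$, is a KK dual. So the obstructions below are not caused by our choice of deformations.

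\begin{thm}\label{local}
Let $x\in M$ and $t_0=\mu(x)$, and suppose that $dh_x\neq0$. Some neighbourhood of $x$ has an $(h,\nu)$-dual if and only if $\J_1^{t_0}$ and $\J_2^{t_0}$ are exact near the image of $x$ in $N_{t_0}$. This is the case if they have constant type there, and hence for all $x$ in an open dense subset of $M$.
\end{thm}

\begin{thm}\label{global}
Suppose that $X$ generates a free circle action, and that $\mu$ is a proper map onto an interval $I$, with connected fibres. Fix any $t_0\in I$, and let $h$ be non-constant. Then $M$ has an $(h,\nu)$-dual if and only if
\begin{enumerate}
\item[i)] $N_{t_0}$ is of symplectic type, with exact $B$-field;
\item[ii)] each of the Poisson structures $\sigma_+$, $\sigma_-$ of $N_{t_0}$ has a Liouville vector field;
\item[iii)] $h^{-2}[\omega_t]$ is an affine function of $\nu$.
\end{enumerate}
Here i) implies that every $N_t$ is of symplectic type, and $\omega_t$ denotes its symplectic form. If $\mu>0$, then $M$ has a KK dual if and only if i) and ii) hold.
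\end{thm}

For elementary deformations we use the canonical connection $\alpha:=PA$. We let $\zeta$ and $V$ be the projections of $\pi A$ and $\pi U$ to the orbit space, and $\xi$ the restriction to $N_t$ of the basic form $PU$. The field $\zeta$ is tangent to $N_t$. Let $(g,b,J_\pm)$ be the data of $N_t$. Forms on $N_t$ are extended to the orbit space so as to vanish on $V$, and $d_N$ is the differential along $N_t$. Put
$$\kappa:=(f^{-2}-1)\zeta,\qquad \chi:=ah^2,$$
and, when $h$ is a function of $\mu$, put $\lambda:=\dot\varphi/\varphi$.

\begin{thm}\label{elementary}
Suppose that $\dim M\geq6$, or that $h$ is a function of $\mu$. The twist by $(F,a)$ of the conformal change by $h$ of the elementary deformation by $f$ is generalized K\"ahler if and only if
\begin{enumerate}
\item[i)] $h$ and $af^2$ are locally functions of $\mu$;
\item[ii)] wherever $\lambda\neq0$, we have $\J_1^t=\J_J$ for a complex structure $J$, so that $N_t$ is K\"ahler;
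\item[iii)] $\Lie_\kappa J_\pm=0$ and $\Lie_\kappa\omega_+=-\lambda b$ on each $N_t$;
\item[iv)] $V(\chi)\,\zeta=w\,\pi\J_1^td_N\chi$;
\item[v)] the curvature is
\begin{align*}
F={}&da\wedge\alpha+a(1-f^2)\Omega_N+af^2(\lambda\omega_+-\Lie_\kappa b)\\
&-d\mu\wedge\big(\xi(\zeta)\,d_Na+w\,P\J_1^td_Na\big).
\end{align*}
\end{enumerate}
\end{thm}

In contrast with \cite[Theorem 23]{CD}, the curvature is absent from the first four conditions and is determined by the last one. We do not assume that $f^2\neq1$, or that the structures have constant type.

\begin{rem}\label{comments}
i) The KK dual in Theorem \ref{global} has $[\Omega']=-[\omega_t]-t[\Omega_N]$. If this class is a real multiple of an integral class, Lemma \ref{data} defines the dual on a circle bundle $W$ over $N\times I$. Otherwise the deformation and the twist data are still global, while $W$ is only defined locally.

ii) Duals are not unique. For instance, one may add a non-negative function of $\nu$ to $w'$.
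\end{rem}

We first compare the reduced equations of $M$ and $W$, and prove Theorems \ref{elementary} and \ref{local}. Theorem \ref{global} needs two further facts about compact generalized K\"ahler manifolds, which are proved in Section \ref{compact}.

\subsection{Comparison of the reduced equations}

Suppose that $h$ and $\rho$ are functions of $\mu$, and let $d\nu=d\mu/\rho$. The data of $W$ are marked with a prime. Thus $\D'=\rho\partial_t+\ad_{y'}$ and $\F'=\ad_{z'}-\Omega_N'$. For each $t$, the map $\psi$ is an automorphism of the bracket on $N$. Moreover $\psi^{-1}\partial_t\psi=\partial_t+\lambda P$, and $\psi^{-1}B\psi=B/\varphi$ for $2$-forms $B$. With $\Theta:=\Omega_N-\Omega_N'/(\rho\varphi)$, we obtain
\begin{equation}\label{difference}
\begin{aligned}
D_1&:=\rho^{-1}\psi^{-1}\D'\psi-\D=\lambda P+\ad_{\rho^{-1}\psi^{-1}y'-y},\\
D_2&:=\rho^{-1}\psi^{-1}\F'\psi-\F=\Theta+\ad_{\rho^{-1}\psi^{-1}z'-z}.
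\end{aligned}
\end{equation}
Since (A) and (B) hold for $M$, they hold for $W$ if and only if
\begin{equation}\label{compare}
D_1,\ D_2\ \text{commute with }\J_1^t,\quad\text{and}\quad D_1+iD_2\ \text{preserves }L_2^t .
\end{equation}
By (\ref{defect}), this has the following consequence, with $\varpi=\Theta/\lambda$.

\begin{lem}\label{necessary}
If an $(h,\nu)$-dual exists and $\lambda(t)\neq0$, there is a real closed $2$-form $\varpi$ on $N_t$ such that $\epsilon_1$ and $\varpi|_{L_1}$ are $d_{L_1}$-exact, and $\epsilon_2+i\varpi|_{L_2}$ is $d_{L_2}$-exact.
\end{lem}

For the existence statements we apply Theorem \ref{realization} to the family $L_j':=\psi L_j^t$, parametrized by $\nu$. The map $\psi:L_j^t\to L_j'$ is an isomorphism of Lie algebroids, and
\begin{equation}\label{variation}
\psi^*(\partial_\nu L_j')=\rho\varphi\,(\dot L_j+\lambda\epsilon_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{elementary}]
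Condition i) is necessary by Proposition \ref{functions}, so we assume it. The reduced structures of $W$ are then generalized K\"ahler. Choose the local decomposition $N\times I$ so that $V=\partial_t$. Then $y=\xi$, $z=\zeta$ and $\gamma=-\xi(\zeta)$, and (C) reads
\begin{equation}\label{Ccan}
\dot\zeta-\Lie_\zeta\xi+i_V\Omega=\J_1^tdw .
\end{equation}
The sections $U'$ and $A'$ are multiples of $(\psi U)_W$ and $(\psi A)_W$. By $\la U',d\nu\ra=\la A',X'\ra=1$, the factors are $\rho$ and $\chi$. Hence $\alpha'=(a\alpha)_W$ is the canonical connection of $W$, and
\begin{equation}\label{primed}
y'=\rho\varphi\xi,\qquad z'=\chi\zeta,\qquad w'=\rho aw .
\end{equation}
As $\chi/\rho=f^{-2}$, we get $D_1=\lambda P$ and $D_2=\Theta+\Lie_\kappa$.

If $\lambda(t)=0$, then (\ref{compare}) says that the real operator $D_2$ preserves $\ell_+$ and $\ell_-$. This means $\Lie_\kappa J_\pm=0$ and $\Theta+\Lie_\kappa(b\pm g)=0$.

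If $\lambda(t)\neq0$, then $D_1$ commutes with $\J_1^t$ if and only if $\J_1^t$ preserves $TN$ and $T^*N$, that is, $\J_1^t=\J_J$. The rest of (\ref{compare}) then says that $\Lie_\kappa J=0$, that $\Theta$ has type $(1,1)$, and that
$$\lambda(b-i\omega_+)+i\Theta+i\Lie_\kappa(b-i\omega_+)=0 .$$
The condition on the type of $\Theta$ follows from the other two.

In both cases, (\ref{compare}) is equivalent to ii), iii) and $\Theta=\lambda\omega_+-\Lie_\kappa b$. The last equation reads
\begin{equation}\label{ON}
\Omega_N'=af^2(\Omega_N+\Lie_\kappa b-\lambda\omega_+).
\end{equation}

It remains to consider (\ref{Ccan}) for $W$. After applying $\rho^{-1}\psi^{-1}$, it becomes
$$\partial_t(\chi\zeta)-\Lie_{\chi\zeta}\xi+\varphi^{-1}i_V\Omega'=\J_1^td(\chi w).$$
Subtract $\chi$ times (\ref{Ccan}). The vector part of the difference is iv). Its form part, multiplied by $\varphi$, is
\begin{equation}\label{OV}
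i_V\Omega'=a\,i_V\Omega+\xi(\zeta)\,d_Na+w\,P\J_1^td_Na .
\end{equation}
By (\ref{curv}), relations (\ref{ON}) and (\ref{OV}) together are equivalent to v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Necessity follows from Lemma \ref{necessary}, since $\varpi$ is locally exact.

For the converse, choose a flat connection near $x$. By (A) and (B),
$$\dot L_1=d_{L_1}y^\flat,\qquad \dot L_2=d_{L_2}(y+iz)^\flat=d_{L_2}y_2^\flat$$
for some real section $y_2$. So Lemma \ref{transport}, with $c=1$ and $C=0$, applies to both families. It shows that $\epsilon_1$ and $\epsilon_2$ are smoothly exact. By (\ref{variation}), so are the forms $\partial_\nu L_j'$. Theorem \ref{realization} with $C=0$, Theorem \ref{ansatz} and Lemma \ref{twisted} ii) now give an $(h,\nu)$-dual.

Near a point where its type is constant, a generalized complex structure is a closed $B$-field transform of the product of a complex and a symplectic structure \cite{G1}. There $\epsilon_L$ is the restriction to $L$ of a closed form, so it is locally exact. Finally, the types of $\J_1^t$ and $\J_2^t$ are upper semicontinuous integer-valued functions on $M$. They are therefore locally constant on an open dense set.
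\end{proof}

\subsection{Compact quotients}\label{compact}

The next proposition has no local analogue. The linear algebra in its proof is modelled on the $SL_2$-orbits of Hodge theory \cite{Sch}.

\begin{prop}\label{symplectic}
Let $N$ be a compact connected generalized K\"ahler manifold with a form $\varpi$ as in Lemma \ref{necessary}. Then $N$ is of symplectic type, with exact $B$-field, and $[\omega]=[\varpi]$.
\end{prop}

\begin{proof}
Let $\dim N=2n$. On forms, and on $H^\bullet(N,\mathbb C)$, consider the operators $\sP:=\frac12(\deg-n)$ and $\sL:=\varpi\wedge$. They are real and skew for the Mukai pairing, and $[\sP,\sL]=\sL$. We divide the proof into three steps.

\emph{Step 1: bidegrees.} To $D=cP+B+\ad_u$, with $B$ closed, associate the operator $\tilde D\Phi=c\sP\Phi-B\wedge\Phi+d(u\cdot\Phi)+u\cdot d\Phi$. Its commutator with Clifford multiplication by $v$ is Clifford multiplication by $Dv-\frac c2v$. Hence, if $D$ preserves $L_2$, then $\tilde D$ preserves the forms with $q\geq k$, for each $k$. The same holds for $L_1$ and $p$. On cohomology, $\tilde D$ acts as $c\sP-B\wedge$.

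By the hypothesis and (\ref{defect}), $\sP$ and $\sL$ do not lower $p$ on cohomology. Being real, they preserve $p$. In the same way, $\sP-i\sL$ does not lower $q$.

Each $\sR\in\{\sP,\sL\}$ is quadratic in the Clifford algebra. So on cohomology $\sR=\sR_-+\sR_0+\sR_+$, with summands of bidegrees $(0,-2)$, $(0,0)$ and $(0,2)$. Its Hermitian adjoint is $\sR^*=-\star^{-1}\sR\,\star=\sR_--\sR_0+\sR_+$. Thus $\sR_-^*=\sR_+$ and $\sR_0^*=-\sR_0$. Put $\sE:=\sL_-$ and $\sH:=-i\sL_0=\sH^*$. Then $\sP_-=i\sE$ and $\sP_+=-i\sE^*$. The components of $[\sP,\sL]=\sL$ of bidegrees $(0,-2)$ and $(0,0)$ give
\begin{equation}\label{YZ}
\sY:=[\sP_0,\sE]=\sE-[\sH,\sE],\qquad \sZ:=[\sP_0,\sH]=\sH-2[\sE,\sE^*].
\end{equation}

\emph{Step 2: an $\mathfrak{sl}_2$-triple.} For the product $(\sR,\sR')=\mathrm{tr}(\sR\sR'^*)$, the operator $[\sP_0,\cdot\,]$ is skew-adjoint and $[\sH,\cdot\,]$ is self-adjoint. In particular, $\mathrm{Re}(\sE,\sY)=0$. The Jacobi identity gives $[\sZ,\sE]=[\sP_0,\sE-\sY]-[\sH,\sY]$, so
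$$([\sZ,\sE],\sE)=-(\sE-\sY,\sY)-(\sY,\sE-\sY)=2|\sY|^2 .$$
Since $\sZ^*=\sZ$ and $\mathrm{tr}(\sZ\sH)=0$, we get
$$|\sZ|^2=-2\,\mathrm{tr}(\sZ[\sE,\sE^*])=-2([\sZ,\sE],\sE)=-4|\sY|^2 .$$
Hence $\sY=\sZ=0$. By (\ref{YZ}), $(2\sH,2\sE,2\sE^*)$ is a standard $\mathfrak{sl}_2$-triple. Also, the skew-adjoint part $\sP_0$ of $\sP$ commutes with its self-adjoint part $i(\sE-\sE^*)$. So $\sP$ is normal. Its eigenvalues are real, and therefore $\sP_0=0$.

\emph{Step 3: a closed pure spinor.} The operator $2\sP=i(2\sE-2\sE^*)$ is conjugate to $2\sH$ under $SL_2(\mathbb C)$. So the least eigenvalue of $2\sH$ is $-n$. Let $\Psi\neq0$ be an eigenvector for it, of pure bidegree $(p,q)$. Then $\sE^*\Psi=0$ and $\sE^n\Psi\neq0$. As $\sE^n$ lowers $q$ by $2n$, we must have $q=n$. Moreover,
$$(\sP-i\sL)\Psi=(\sH-2i\sE^*)\Psi=-\tfrac n2\Psi .$$
It follows that the non-zero component of $\Psi$ of lowest degree has degree zero.

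The harmonic representative of $\Psi$ is thus annihilated by $L_2$, and its part of degree zero is a non-zero constant. Hence $L_2$ contains no non-zero covector. It is therefore the graph of a closed form $\epsilon_2=B-i\omega$. The exactness of $\epsilon_2+i\varpi$ gives $[B]=0$ and $[\omega]=[\varpi]$.
\end{proof}

\begin{lem}\label{liouville}
Let $N$ be compact, connected and of symplectic type, with exact $B$-field. Both $\sigma_+$ and $\sigma_-$ have Liouville vector fields if and only if $\epsilon_1$ and $\omega|_{L_1}$ are $d_{L_1}$-exact.
\end{lem}

\begin{proof}
Let $Y$ be a complex vector field. We claim that $P+\Lie_Y$ preserves $L_\pm$ if and only if the conjugate of its $(0,1)$-part, with respect to $J_\pm$, is a Liouville vector field for $\sigma_\pm$. By (\ref{Lpm}), the $(1,0)$-part of $Y$ is a section of $L_\pm$, so we may assume that it vanishes. The operator preserves the space $T^{1,0}_\pm$ of tangent vectors in $L_\pm$ exactly when $\bar Y$ is holomorphic. In that case, for $\eta$ of type $(0,1)$,
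$$(P+\Lie_Y)(\eta+\bar\sigma_\pm\eta)=(\Lie_Y\bar\sigma_\pm-\bar\sigma_\pm)\eta\quad\text{modulo }L_\pm .$$
This proves the claim.

If Liouville vector fields exist, the forms $\epsilon_{L_\pm}$ are exact, by (\ref{defect}). Under the isomorphisms $L_1\cong L_\pm$ they become $\epsilon_1-(B\mp i\omega)|_{L_1}$. Hence $\epsilon_1$ and $\omega|_{L_1}$ are exact.

Conversely, if these two forms are exact, there are real $u_1,u_2$ such that $D=P+\ad_{u_1}+i(\omega+\ad_{u_2})$ commutes with $\J_1$. Its defect on $L_2$ is cohomologous to $\epsilon_2+i\omega=B$, so it is exact. By Lemma \ref{correction}, we may change $u_1,u_2$ so that $D$ also preserves $L_2$. Now $e^{-\epsilon_2}De^{\epsilon_2}$ is the sum of $P+\Lie_Y$, where $Y=\pi(u_1+iu_2)$, and a $2$-form. It preserves $e^{-\epsilon_2}L_2=(TN)^{\mathbb C}$, so the $2$-form vanishes. Since $D$ and $\bar D$ preserve $L_1$, the operator $P+\Lie_Y$ preserves $L_+$, and $P+\Lie_{\bar Y}$ preserves $L_-$.
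\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The map $\mu$ is a proper submersion. So the orbit space is $N\times I$, with $N$ compact and connected. We first show that conditions i) and ii) together do not depend on $t_0$.

Reduction preserves the type of $\J_2$ \cite{LT}. Hence the levels at which $N_t$ is not of symplectic type form the set $\mu(\Sigma)$, where $\Sigma\subset M$ is the degeneracy locus of the Poisson structure $\pi\J_2|_{T^*M}$. The set $\Sigma$ is closed and is a union of symplectic leaves. On each leaf $\mu$ is a submersion, since $\pi\J_2d\mu=-X\neq0$. So $\mu(\Sigma)$ is open and closed in $I$. If one quotient is of symplectic type, all of them are.

In this case write $\epsilon_2=B_t-i\omega_t$. By (B), the form $\dot\epsilon_2-i\Omega_N$ is exact. The class $[\Omega_N]$ is independent of $t$, so we obtain the Duistermaat-Heckman relations
\begin{equation}\label{DH}
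[B_t]=[B_{t_0}],\qquad [\omega_t]=[\omega_{t_0}]-(t-t_0)[\Omega_N].
\end{equation}
Suppose that i) and ii) hold at $t_0$. By Lemmas \ref{liouville} and \ref{transport}, the forms $\epsilon_1$ and $\omega_{t_0}|_{L_1}$ are smoothly exact on $N\times I$. By (A), $\Omega_N|_{L_1}$ is exact. Hence $\omega_t|_{L_1}$ is exact, and i) and ii) hold at every level.

Assume that an $(h,\nu)$-dual exists. At some level $\lambda\neq0$. There Lemma \ref{necessary}, Proposition \ref{symplectic} and Lemma \ref{liouville} give i) and ii). The second relation (\ref{DH}), applied to the data of $W$, is iii).

Conversely, assume i), ii) and iii). Choose a real closed $2$-form $C$ on $N$ which represents the constant class
$$-\partial_\nu(\varphi[\omega_t])=\rho\varphi\big([\Omega_N]-\lambda[\omega_t]\big).$$
Then $C|_{L_1'}$ is exact. By (A) and (\ref{variation}), $\partial_\nu L_1'$ is smoothly exact. The bundle $L_2'$ is the graph of $\varphi\epsilon_2$, and $\partial_\nu(\varphi\epsilon_2)-iC$ is exact by the choice of $C$. Theorem \ref{realization}, Theorem \ref{ansatz} and Lemma \ref{twisted} ii) give an $(h,\nu)$-dual.

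Finally, if $\varphi=\nu=1/t$, then (\ref{DH}) gives
$$\varphi[\omega_t]=\nu\big([\omega_{t_0}]+t_0[\Omega_N]\big)-[\Omega_N],$$
so iii) is automatic.
\end{proof}

\section{Applications and examples}\label{examples}

\subsection{Elementary deformations with non-constant conformal factor}

Let $h$ be a function of $\mu$ without critical points. By Theorem \ref{elementary}, an elementary deformation can have a generalized K\"ahler twist only if $\J_1^t=\J_J$ for all $t$. We describe these manifolds locally, with $V=\partial_t$, $N$ connected, $\omega:=\omega_+$ and $d^c:=-J^*d$. Conditions (A), (B) and (\ref{Ccan}) say that $J$ and $\zeta$ are independent of $t$, that $\Lie_\zeta J=0$, and that
\begin{equation}\label{model}
d\xi=\dot b+\Lie_\zeta\omega,\qquad \Omega=\Lie_\zeta b-\dot\omega+dt\wedge(\Lie_\zeta\xi+d^cw).
\end{equation}
Given these relations, $\Omega$ is closed if and only if
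\begin{equation}\label{laplace}
\ddot\omega+\Lie_\zeta^2\omega+dd^cw=0 .
\end{equation}
For any such $J$ and $\zeta$, any family $\omega$ of K\"ahler forms and any family $b$ of closed $(1,1)$-forms, these equations have local solutions $\xi$ and $w>0$. Where $\zeta\neq0$ we have $\pi\J_1d\mu\neq0$, so that $J_+\neq J_-$ on $M$.

\begin{cor}\label{classification}
On such a manifold, the functions $f,a$ belong to an elementary deformation with generalized K\"ahler twist if and only if one of the following holds:
\begin{enumerate}
\item[i)] $\zeta=0$, $b=0$, $\rho$ is a function of $t$, and
$$(\rho\partial_t)^2(\varphi\omega)+\rho\,dd^c(aw)=0;$$
\item[ii)] $\zeta$ is not identically zero, $ah^2$ is constant, $f$ is a function of $t$, $\lambda b=(1-f^{-2})\Lie_\zeta\omega$, and
\begin{equation}\label{wave}
(f^2\partial_t)^2(\varphi\omega)-f^2\varphi\,\ddot\omega+(1-f^2)\varphi\,\Lie_\zeta^2\omega=0 .
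\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
If $\zeta=0$, the first four conditions of Theorem \ref{elementary} say that $\rho$ is a function of $t$ and $b=0$. Otherwise $\zeta\neq0$ on a dense set. A real multiple of $\zeta$ then preserves $J$ only if the factor is constant on $N$. So these conditions say that $f$ is a function of $t$, that $\chi$ is constant, and that $\lambda b=(1-f^{-2})\Lie_\zeta\omega$.

It remains to require that the form $F$ in condition v), or equivalently $\Omega'$, is closed. This is (\ref{laplace}) for the data (\ref{primed}), namely
$$(\rho\partial_t)^2(\varphi\omega)+\varphi\,\Lie_{\chi\zeta}^2\omega+\rho\,dd^c(aw)=0 .$$
In the second case, substitute $\rho=\chi f^2$ and $a=\chi\varphi$, and eliminate $w$ by (\ref{laplace}). This gives (\ref{wave}).
\end{proof}

Thus, for given $f(t)$ and $h(t)$, the non-K\"ahler solutions are governed by the linear equation (\ref{wave}) for $\omega$.

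\begin{exa}
Let $(N,J,\omega)$ be any K\"ahler manifold with a non-trivial holomorphic Killing vector field $\zeta$. Take $\omega$ independent of $t$, $b=0$, $\xi=0$ and $w=1$. Then (\ref{wave}) says that $f^2$ is a constant multiple of $h^3/\dot h$. This is the relation found for certain toric four-manifolds in \cite[Corollary 50]{CD}. Here it gives solutions in every even dimension $\geq4$.
\end{exa}

\begin{rem}
For $h=1$, the construction of \cite[Proposition 43]{CD} requires $\zeta=0$. In terms of our data, it adds a function of $t$ to $w$ and changes nothing else. By Theorem \ref{ansatz}, this operation preserves integrability for arbitrary $\zeta$.
\end{rem}

\subsection{Examples with non-K\"ahler quotients}

Let $M=N\times\mathbb R^{>0}\times S^1$ be the product of a generalized K\"ahler manifold $N$ and a flat half-cylinder, with $X$ the rotation. All quotients of $M$ equal $N$.

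Let $\sigma\neq0$ be a holomorphic Poisson structure on $N=\mathbb CP^2$. By Goto's theorem \cite{Go}, after $\sigma$ is multiplied by a small constant, there is a generalized K\"ahler structure of symplectic type with $L_1=T^{1,0}\oplus\{\eta+\bar\sigma\eta:\eta\in\Lambda^{0,1}\}$. We apply a closed $B$-field transformation to make its $B$-field zero. By Theorem \ref{elementary}, no elementary deformation of $M$ has a generalized K\"ahler twist with non-constant $h$. For deformations along $X$, the answer depends on $\sigma$.

\begin{exa}
Let $\sigma=c\,\partial_{z_1}\wedge\partial_{z_2}$ in affine coordinates. It has the Liouville vector field $-z_1\partial_{z_1}$. So $\epsilon_1$ is exact before the $B$-field transformation, as in the proof of Lemma \ref{liouville}. The canonical line bundle of $\J_1$ carries a flat $L_1$-connection \cite{G1}. Hence the curvature of any connection on it has $d_{L_1}$-exact restriction. Its Chern class is $\pm c_1(\mathbb CP^2)$, so \emph{every} closed $2$-form has $d_{L_1}$-exact restriction. Therefore $\epsilon_1$ and $\omega|_{L_1}$ are exact after the transformation. By Lemma \ref{liouville} and Theorem \ref{global}, $M$ has a global KK dual. Since $b_2(N)=1$, it is defined on a circle bundle over $\mathbb CP^2\times\mathbb R^{>0}$.
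\end{exa}

\begin{exa}
Let $\sigma=c\,z_1z_2\,\partial_{z_1}\wedge\partial_{z_2}$. The real Poisson structure $Q=\pi\J_1|_{T^*N}$ is a non-zero multiple of $\mathrm{Im}\,\sigma$. Suppose that $P+\ad_u$ commutes with $\J_1$ near the origin. Then $\Lie_{\pi u}Q=Q$. As $Q$ is homogeneous quadratic, the linear part of $\pi u$ satisfies the same equation, and so does its average under the standard $2$-torus. This average is a combination of the real and imaginary parts of $z_1\partial_{z_1}$ and $z_2\partial_{z_2}$. All of these preserve $Q$, which is a contradiction. By Theorem \ref{local}, no neighbourhood of a point of $M$ over the origin has a KK dual.
\end{exa}

\begin{exa}
Let $N$ be the product of two compact Riemann surfaces, with the product metric, $b=0$, $J_-=J_+$ on the first factor and $J_-=-J_+$ on the second. Both generalized complex structures have constant type one. So $M$ has a KK dual near every point, by Theorem \ref{local}, and no global KK dual, by Theorem \ref{global}.
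\end{exa}

\end{document}
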